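\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Existence of eigenvalues for hypoelliptic diffusions]{Short-time asymptotics of the trace and existence of eigenvalues for hypoelliptic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

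\begin{abstract}
We consider second order H\"ormander operators with real coefficients and an arbitrary drift on a closed manifold of dimension $d\geq2$. These operators have compact resolvents, but they are in general neither selfadjoint nor sectorial, and compactness alone does not produce eigenvalues. We prove that if the Euler characteristic of the manifold is non-zero, then the eigenvalue counting function of every such operator grows at least like $r^{d/2}$. On an arbitrary closed manifold, we prove that it grows at least like $r$ when the vector fields are real analytic. In particular the spectrum is infinite in both cases. The two exponents are optimal. The proofs relate the short-time behavior of the trace of the semigroup to the fixed points of the stochastic flow. Applications are given to degenerate Fokker-Planck operators on $\R^n$ and to kinetic Brownian motion.
\end{abstract}

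\maketitle

\section{Introduction}

\subsection{H\"ormander operators}
Let $M$ be a closed connected manifold of dimension $d\geq2$, endowed with a Riemannian metric and its volume $dx$. This article is concerned with the operators
\begin{equation}\label{L}
L=\frac12\sum_{j=1}^mX_j^2+X_0+V,
\end{equation}
where $X_0,\dots,X_m$ are smooth real vector fields and $V\in C^\infty(M;\R)$. We call $L$ a \emph{H\"ormander operator} when $X_0,\dots,X_m$ and their iterated brackets span $T_xM$ at every point. The drift $X_0$ takes part in the brackets and is subject to no other condition. By H\"ormander's theorem (\cite{Ho1}, and \cite{Ho2}, Section~22.2), there is $\eps_0>0$ such that
\begin{equation}\label{sub}
f,\,Lf\in H^{\sigma}_{\mathrm{loc}}\ \Longrightarrow\ f\in H^{\sigma+\eps_0}_{\mathrm{loc}},\qquad \sigma\in\R,
\end{equation}
with the corresponding local estimates, and the same is true of the formal adjoint. Hence $L$, with its maximal domain in $L^2(M)$, has a compact resolvent. We denote by $(\lambda_j)$ the eigenvalues of $-L$, repeated according to algebraic multiplicity, and we set
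$$\cN(r)=\#\{j:\ |\lambda_j|\leq r\}.$$

The model case is that of a hypoelliptic Ornstein-Uhlenbeck operator $\frac12\Tr(Q\nabla_x^2)+\langle Bx,\nabla_x\rangle$ on $\R^n$, acting on the $L^2$ space of its invariant measure. Up to conjugation and an additive constant, it is the opposite of an accretive quadratic operator with zero singular space. Its spectrum is explicit \cite{HP,MPP}: the function $\cN(r)$ is of order $r^n$, and the trace of the semigroup is
\begin{equation}\label{OU}
|\det(I-e^{tB})|^{-1}.
\end{equation}
Hitrik, Pravda-Starov and Viola \cite{HPV} determined how fast such semigroups regularize in each direction of the phase space as $t\to0^+$, and deduced subelliptic estimates. Subelliptic estimates also hold for large classes of non-quadratic operators, for which they confine the spectrum to a cusp \cite{EH,HN}. They control singular values, and therefore bound $\cN$ from \emph{above}.

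Lower bounds are a different matter. A non-selfadjoint operator with compact resolvent may have no eigenvalue at all, even when it is elliptic \cite{Se}. If $V=0$, the constants give the eigenvalue $0$, which describes the equilibrium. The question addressed here is whether there are other eigenvalues, and how many.

The known answers come from precise information on the heat kernel. For sub-Laplacians, Weyl laws are due to M\'etivier \cite{Me} in the equiregular case, and to Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} for singular structures, in particular analytic ones. Ursitti \cite{Ur} studied the asymptotics of the trace when $X_0$ is a combination of the $X_j$ and the $[X_i,X_j]$, $i,j\geq1$. Recently, Alphonse, Bouclet and L\'eautaud \cite{ABL} built a parametrix for the kinetic Fokker-Planck semigroup with an at most quadratic potential, and used it to estimate the number of eigenvalues. For a general drift, the heat kernel may decay exponentially on the diagonal as $t\to0^+$, as shown by Ben Arous and L\'eandre \cite{BAL}. To our knowledge, the existence of a second eigenvalue was not known for general H\"ormander operators, even with analytic coefficients.

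\subsection{Setting of the analysis}
Let $W=(W^1,\dots,W^m)$ be a Brownian motion and $\phi_t$ the flow of diffeomorphisms \cite{Ku} of the Stratonovich equation
$$d\phi_t(x)=X_0(\phi_t(x))\,dt+\sum_{j=1}^mX_j(\phi_t(x))\circ dW_t^j,\qquad\phi_0(x)=x.$$
The operator $L$ generates the semigroup
\begin{equation}\label{FK}
e^{tL}f(x)=\E\Big[f(\phi_t(x))\exp\int_0^tV(\phi_{t'}(x))\,dt'\Big].
\end{equation}
We do not assume that $\partial_t-L$ is hypoelliptic, so $e^{tL}$ need not be compact, and we average in time. We fix a probability density $\varphi\in C_c^\infty(\R)$ with $\{\varphi>0\}=(1,3)$, and a random variable $\bt$ with density $\varphi$, independent of $W$. We define
$$\Theta(\tau)=\Tr\int\varphi(t)\,e^{\tau tL}\,dt,\qquad0<\tau\leq1.$$
For $\gamma>0$, we say that $\cN$ \emph{grows at least like $r^\gamma$}, and write $\cN(r)\succcurlyeq r^\gamma$, when
$$\limsup_{r\to\infty}r^{-\gamma}\cN(r)>0\quad\text{and}\quad\lim_{r\to\infty}r^{\eps-\gamma}\cN(r)=+\infty\ \text{ for all }\eps>0.$$
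Eigenvalues are forced when $\Theta$ is large, and also when it is small:

\begin{proposition}\label{count}
Let $L$ be a H\"ormander operator.
\begin{itemize}
\item[$(i)$] The operator $\int\varphi(t)e^{\tau tL}dt$ is of trace class. Its kernel $k_\tau$ is non-negative and Lipschitz, with a Lipschitz constant bounded by a fixed power of $1/\tau$ times a constant, and $\Theta(\tau)=\int_Mk_\tau(x,x)\,dx$.
\item[$(ii)$] If $\Theta(\tau)\geq c\tau^{-\gamma}$ for small $\tau$, with $c,\gamma>0$, then $\cN(r)\succcurlyeq r^\gamma$.
\item[$(iii)$] If $\Theta(\tau)=O(\tau)$, then $\cN(r)\succcurlyeq r$.
\end{itemize}
\end{proposition}

Deducing eigenvalues from a trace is a classical strategy, see for instance \cite{AM,JZ,ABL}. The difficulty is to show, with no model for the heat kernel, that one of the cases $(ii)$ and $(iii)$ occurs.

\subsection{Statements of the main results}

\subsubsection{Results for operators with smooth coefficients}
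A topological condition gives the exponent of Weyl's law as a lower bound, however degenerate the operator is.

\begin{theorem}\label{euler}
Assume that $\chi(M)\neq0$. Then every H\"ormander operator on $M$ satisfies $\Theta(\tau)\geq c\tau^{-d/2}$ for some $c>0$ and all small $\tau$. Consequently,
$$\cN(r)\succcurlyeq r^{d/2}.$$
\end{theorem}

The Laplacian shows that the exponent is optimal. The proof is short. The map $\phi_t$ has a fixed point by the Lefschetz theorem, and this point contributes $|\det(I-d\phi_t)|^{-1}\geq ct^{-d/2}$ to the trace. These weights, of which \eqref{OU} is an example, are those of Atiyah and Bott \cite{AB}. In the physics literature their signed average over a stochastic flow is used to express $\chi(M)$ as a Witten index \cite{Ov}. We use instead the absence of signs in the scalar trace.

The condition on $\chi(M)$ is exactly what makes the trace blow up for all operators:

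\begin{proposition}\label{flat}
Let $L$ be a H\"ormander operator. If there is a smooth one-form $\alpha$ such that
\begin{equation}\label{alpha}
\alpha(X_0)=1,\qquad\alpha(X_j)=\alpha([X_i,X_j])=0,\quad1\leq i,j\leq m,
\end{equation}
then $\Theta(\tau)=O(\tau^\infty)$ and $\cN(r)\succcurlyeq r$. Every $M$ with $\chi(M)=0$ carries such an operator.
\end{proposition}

\subsubsection{Results for operators with analytic coefficients}
Our main theorem requires no assumption on the topology, on the drift, or on the ranks of the brackets.

\begin{theorem}\label{main}
Let $L$ be a H\"ormander operator, and assume that $M$ and $X_0,\dots,X_m$ are real analytic. Then either $\Theta(\tau)\geq c/\tau$ for some $c>0$ and all small $\tau$, or $\Theta(\tau)=O(\tau^\infty)$. In both cases $L$ has infinitely many eigenvalues, and
$$\cN(r)\succcurlyeq r.$$
\end{theorem}

The Laplacian on the circle shows that the last bound requires $d\geq2$. Its exponent is optimal in every dimension. For $d=2$ this follows from Weyl's law, and for $d\geq3$ from a variant of the familiar suspension of a toral automorphism:

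\begin{proposition}\label{example}
For every $d\geq3$, there is an analytic H\"ormander operator on a closed manifold of dimension $d$ whose spectrum is $2\pi i\Z$, all eigenvalues being algebraically simple.
\end{proposition}

In particular, Theorem~\ref{euler} is false without its topological assumption.

To prove Theorem~\ref{main}, we replace $\phi_t$ by the exponential of a random vector field, following Ben Arous \cite{BA} and Castell \cite{Ca}. Up to bounded factors and a small error, the trace becomes the integral of one fixed function $q$ on a free nilpotent Lie algebra over a family of linear subspaces. These subspaces and their limits also appear in the work of Androulidakis, Mohsen and Yuncken \cite{AMY} on maximal hypoellipticity. The two cases of the theorem correspond to whether or not $q$ vanishes on all the limits. Analyticity enters through subanalytic geometry, as it does for sub-Laplacians in \cite{CHT}. We do not know whether the spectrum is always infinite when $\chi(M)=0$ and the vector fields are only smooth.

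\subsubsection{Outline of the article}
Section~\ref{proofs} contains the proofs of the above results. In Section~\ref{appl}, we obtain lower bounds for degenerate Fokker-Planck operators with nonlinear drifts on $\R^n$, and for kinetic Brownian motion. Section~\ref{app} states the facts on subanalytic sets that we use.

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Proposition~\ref{count}}
Subtracting a constant from $V$ translates the spectrum. As the kernels are non-negative, it multiplies $k_\tau$ by a factor bounded above and below. We may thus assume that $\|e^{tL}\|\leq Ce^{-t}$, so that $\re\lambda_j\geq1$. By \eqref{sub}, the operator $R=(-L)^{-1}$ maps $L^2$ to $H^{\eps_0}$, and so belongs to a Schatten class. Weyl's inequality \cite{Si} gives $\sum|\lambda_j|^{-p}<\infty$ for some $p\geq1$.

For $\psi\in C_c^\infty(0,\infty)$, let $\cT_\psi=\int\psi(t)e^{tL}dt$ and $\widehat\psi(z)=\int\psi(t)e^{-tz}dt$. Integration by parts gives
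$$\cT_\psi=R^\ell\,\cT_{\psi^{(2\ell)}}R^\ell.$$
Fix $\ell$ so large that $R^\ell$ is Hilbert-Schmidt and that $R^\ell$ and its adjoint map $L^2$ to $C^1$. Write $R^\ell f(x)=(f,h_x)$ and $(R^*)^\ell f(y)=(f,g_y)$. The maps $x\mapsto h_x$ and $y\mapsto g_y$ are Lipschitz with values in $L^2$. Thus $\cT_\psi$ is of trace class, with the Lipschitz kernel $(\cT_{\psi^{(2\ell)}}g_y,h_x)$, and its trace is the integral of this kernel over the diagonal. By \eqref{FK}, the kernel is non-negative when $\psi\geq0$. Taking $\psi(t)=\tau^{-1}\varphi(t/\tau)$ proves $(i)$, with a Lipschitz constant $O(\tau^{-2\ell})$.

The root space of $\cT_\psi$ for an eigenvalue $\zeta\neq0$ is finite dimensional and invariant under the semigroup. It is therefore the sum of the root spaces of $-L$ for the $\lambda_j$ such that $\widehat\psi(\lambda_j)=\zeta$. Lidskii's theorem \cite{Si} yields
\begin{equation}\label{lid}
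\Tr\cT_\psi=\sum_j\widehat\psi(\lambda_j).
\end{equation}

For an integer $k>p$, we set
$$\omega_k(x)=\min\big(\log(1+x),x^{k+1}\big),\qquad S_k(r)=\sum_j\omega_k\Big(\frac r{|\lambda_j|}\Big)=\int_0^\infty\cN(r/x)\,d\omega_k(x).$$
We claim that $\cN(r)\succcurlyeq r^\gamma$ as soon as
\begin{equation}\label{Sk}
\liminf_{r\to\infty}r^{-\gamma}S_k(r)>0\quad\text{for all large }k.
\end{equation}
Indeed, $\int x^{-\gamma}d\omega_k(x)<\infty$ when $k>\gamma$, so that $\cN(r)=o(r^\gamma)$ would imply $S_k(r)=o(r^\gamma)$. Moreover, if $0<\eps<1$ and $\eps(k+1)>p$, then
$$S_k(r^{1-\eps})\leq\cN(r)\log(1+r)+r^{p-\eps(k+1)}\sum_j|\lambda_j|^{-p}=\cN(r)\log(1+r)+o(1).$$
This proves the claim.

For $\re z>0$, we have $|\widehat\varphi(z)|\leq C_k\,\omega_k(1/|z|)$. Hence $\Theta(1/r)\leq C_kS_k(r)$ by \eqref{lid}, and $(ii)$ follows.

We turn to $(iii)$. By \eqref{FK}, we have $R^n1\geq c^n$ for all $n$, with some $c>0$. Thus $R$ has a positive spectral radius, and $L$ has at least one eigenvalue. The positive functional $\psi\mapsto\Tr\cT_\psi$ is a Radon measure $\theta$ on $(0,\infty)$. The assumption gives $\theta([\frac54\tau,\frac52\tau])=O(\tau^2)$, whence $\int_0^1t^{-1}d\theta<\infty$.

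Let $\beta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $z\geq0$, we apply \eqref{lid} to $\psi_n(t)=t^ke^{-zt}\beta(nt)(1-\beta(t/n))$. After $k$ integrations by parts, $|\widehat\psi_n(\lambda_j)|\leq C|\lambda_j|^{-k}$ uniformly in $n$. Monotone convergence on the left and dominated convergence on the right give
\begin{equation}\label{mom}
\int t^ke^{-zt}d\theta(t)=k!\sum_j(z+\lambda_j)^{-k-1}<\infty .
\end{equation}
In particular $t^{-1}d\theta$ is a finite measure, and
$$F(z)=\exp\Big(-\int e^{-zt}\,t^{-1}d\theta(t)\Big)$$
is holomorphic for $\re z>0$, with $\log|F|$ bounded there. Let $E_k$ be the Weierstrass primary factor of genus $k$. By \eqref{mom}, the logarithms of $F$ and of $\prod_jE_k(-z/\lambda_j)$ have the same derivative of order $k+1$. Thus
$$F(z)=e^{\pi_k(z)}\prod_jE_k(-z/\lambda_j),$$
where $\pi_k$ is a polynomial of degree at most $k$. Its coefficients are real, since the spectrum is symmetric under conjugation. So $F$ extends to an entire function, which has a zero and is therefore not constant. Since $F$ is bounded in the right half-plane, the Phragm\'en-Lindel\"of theorem in the left half-plane and Liouville's theorem imply that
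\begin{equation}\label{PL}
\liminf_{r\to\infty}r^{-1}\log\max_{|z|=r}|F(z)|>0.
\end{equation}
On the other hand, $|\log E_k(w)|\leq2|w|^{k+1}$ for $|w|\leq1/2$. Hence, for $|z|\leq r$,
$$\log|F(z)|=\re\pi_{k,r}(z)+\sum_{|\lambda_j|\leq2r}\log|1+z/\lambda_j|+O(S_k(r)),$$
with a real polynomial $\pi_{k,r}$ of degree at most $k$. The sum is at most $C_kS_k(r)$, and it is non-negative for $z\in[0,r]$. It follows that $|\pi_{k,r}|\leq C_k(1+S_k(r))$ on $[0,r]$. By the equivalence of norms on polynomials of degree at most $k$, the same bound holds for $|z|\leq r$, with another constant. Thus $\log\max_{|z|=r}|F|\leq C_k(1+S_k(r))$, and \eqref{PL} gives \eqref{Sk} with $\gamma=1$. \qed

\medskip

By \eqref{FK} and $(i)$, the potential changes $\Theta$ by a factor bounded above and below. We therefore take $V=0$ in all the estimates of $\Theta$ that follow. Then $k_\tau(x,y)dy$ is the law of $\Psi(x)$, where $\Psi=\phi_{\tau\bt}$.

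\subsection{Proof of Theorem~\ref{euler}}
We first isolate the contribution of a fixed point.

\begin{lemma}\label{fix}
Let $O\subset M$ be open, let $\kappa>0$, and let $\Omega_0$ be an event. Assume that on $\Omega_0$ the map $\Psi$ is $C^1$ on $O$ and has a fixed point $x_*\in O$ with $\|d\Psi(x_*)-I\|\leq\kappa$. Then $\Theta(\tau)\geq\PP(\Omega_0)\,\kappa^{-d}$.
\end{lemma}

\begin{proof}
Let $K\subset O$ be compact, and let $b_\eps$ be the volume of a Euclidean ball of radius $\eps$ in $\R^d$. Since $k_\tau$ is continuous and non-negative,
\begin{align*}
\Theta(\tau)&\geq\lim_{\eps\to0}b_\eps^{-1}\int_K\int_{\dist(x,y)<\eps}k_\tau(x,y)\,dy\,dx\\
&\geq\liminf_{\eps\to0}\E\Big[\mathbf 1_{\Omega_0}\,b_\eps^{-1}\operatorname{vol}\{x\in K:\dist(\Psi(x),x)<\eps\}\Big].
\end{align*}
Suppose that $x_*$ is interior to $K$, and let $\kappa'>\kappa$. For small $\eps$, the last set contains the ball of center $x_*$ and radius $\eps/\kappa'$. The lower limit of the normalized volume is then at least $\kappa^{-d}$. We conclude by Fatou's lemma, letting $K$ increase to $O$.
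\end{proof}

Let $\iota$ be an embedding of $M$ in a Euclidean space. It\^o's formula gives
$$\iota\circ\phi_t-\iota=\int_0^t(L\iota)\circ\phi_{t'}\,dt'+\sum_{j=1}^m\int_0^t(X_j\iota)\circ\phi_{t'}\,dW^j_{t'}.$$
The spatial derivatives of $\phi_t$ have moments of all orders, bounded uniformly in $x\in M$ and $t\leq3$ \cite{Ku}. We differentiate twice in $x$, apply the Burkholder-Davis-Gundy inequality, integrate over $M$, and use the embedding $W^{2,p}\subset C^1$ for $p>d$. This gives
$$\E\|\iota\circ\phi_t-\iota\|_{C^1}\leq C\sqrt t,\qquad t\leq3.$$
Hence, with probability at least $1/2$, all the fixed points of $\Psi$ satisfy $\|d\Psi(x_*)-I\|\leq C'\sqrt\tau$. The map $\Psi$ is homotopic to the identity, so its Lefschetz number is $\chi(M)\neq0$, and it has a fixed point. Lemma~\ref{fix} gives $\Theta(\tau)\geq c\tau^{-d/2}$, and Proposition~\ref{count} gives the bound on $\cN$. \qed

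\subsection{A formula for the trace}
In this subsection the vector fields are only smooth. Consider the free Lie algebra on generators $\mathsf e_0,\dots,\mathsf e_m$, where $\mathsf e_0$ has weight $2$ and the others have weight $1$. Let $u\mapsto X_u$ be the Lie algebra morphism that sends $\mathsf e_j$ to $X_j$. Fix $\nu\geq2$ such that the $X_u$ with $u$ of weight at most $\nu$ span $T_xM$ at every point.

For $N\geq\nu$, let $\g$ be the sum of the layers of weight at most $N$. We regard it as a nilpotent Lie algebra, by truncating the bracket, and as a group, through the Campbell-Hausdorff formula. We give it a Euclidean structure for which the layers are orthogonal. The dilation $D_s$ multiplies the layer of weight $w$ by $s^w$. We denote by $u_0$ the coefficient of $\mathsf e_0$ in $u$.

Let $\Lambda_t$ be the diffusion on $\g$ that starts at $0$ and is generated by $\mathcal L=\frac12\sum_{j\geq1}\mathsf E_j^2+\mathsf E_0$, where $\mathsf E_j$ is the left invariant field associated with $\mathsf e_j$. This is the truncated logarithm of the series of iterated integrals of $(t,W_t)$. It has moments of all orders, it satisfies $(\Lambda_t)_0=t$, and $\Lambda_{s^2t}$ has the law of $D_s\Lambda_t$. We use the stochastic Taylor formula in the following form \cite{BA,Ca}:
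\begin{equation}\label{taylor}
\sup_{x\in M}\E\dist\big(\phi_t(x),\exp(X_{\Lambda_t})x\big)\leq C_N\,t^{(N+1)/2},\qquad0<t\leq3.
\end{equation}
It expresses the fact that, for smooth $f$, the Taylor expansions of $f(\phi_t(x))$ and $f(\exp(X_{\Lambda_t})x)$ agree up to weight $N$.

\begin{lemma}\label{q}
The variable $\Lambda_\bt$ has a density $q$ in the Schwartz space $\mathcal S(\g)$. This density vanishes to infinite order at each of its zeros.
\end{lemma}

\begin{proof}
Let $\mu_t$ be the law of $\Lambda_t$ and $q=\int\varphi(t)\mu_t\,dt$. The transpose $\mathcal L'$ of $\mathcal L$ satisfies H\"ormander's condition, and
$$(\mathcal L')^kq=(-1)^k\int\varphi^{(k)}(t)\mu_t\,dt.$$
These are finite measures with moments of all orders. Fix a bounded neighborhood $O$ of $0$. By \eqref{sub} and left invariance, $q$ is smooth, and each left invariant derivative of $q$ at $u$ is bounded by the total variations on $u\cdot O$ of finitely many of these measures. It thus decays faster than any power of $|u|$. The coordinate derivatives are combinations of left invariant ones with polynomial coefficients, so $q\in\mathcal S(\g)$.

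For the second assertion, it suffices to show that every zero $u$ of $q$ lies in the closure of an open set where $q=0$. This is clear if $u_0\notin(1,3)$. On $\{1<u_0<3\}$, the measure $\int_0^\infty\mu_t\,dt$ has the smooth density $p=q/\varphi(u_0)$. We integrate the identity $\mu_{t+t'}=\mu_t*\mu_{t'}$ over $t>0$, and then take the expectation with $t'=\eps^2\bt$. For small $\eps$, we get
$$p(u)=\int p\big(u\cdot(D_\eps v)^{-1}\big)\,q(v)\,dv.$$
This holds pointwise, as both sides are continuous. If $p(u)=0$, then $p$ vanishes on the open sets $\{u\cdot(D_\eps v)^{-1}:q(v)>0\}$, which accumulate at $u$ as $\eps\to0$.
\end{proof}

For $0<s\leq1$ and $x\in M$, we define the surjective linear map
$$A_s(x):\g\to T_xM,\qquad A_s(x)u=X_{D_su}(x).$$
For a surjective map $A$ between Euclidean spaces, the Dirac mass is pulled back by the rule
$$\int f(u)\,\delta(Au)\,du=\det(AA^*)^{-1/2}\int_{\Ker A}f.$$
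The choice of $\nu$ ensures that
\begin{equation}\label{det}
\det\big(A_s(x)A_s(x)^*\big)^{-1/2}\leq Cs^{-\nu d}.
\end{equation}
The measure $\delta(A_s(x)u)\,du\,dx$ does not depend on the metric of $M$, and can be computed with Lebesgue measure in any chart. We set
$$I(s)=\int_M\int_\g q(u)\,\delta(A_s(x)u)\,du\,dx.$$

\begin{proposition}\label{formula}
Let $a>0$. If $N$ is large enough, there is $C>0$ such that, for small $s$,
$$C^{-1}I(s)-Cs^a\leq\Theta(s^2)\leq CI(s)+Cs^a.$$
\end{proposition}

\begin{proof}
Constants may depend on $N$, but not on $x$ or $s$. Let $q_s$ be the density of $D_s\Lambda_\bt$, and let $\Phi_x(u)=\exp(X_u)x$. Choose $\zeta\in C_c^\infty(\g;[0,1])$, equal to $1$ near $0$ and with small support. On this support, $d\Phi_x$ is surjective, even when restricted to the layers of weight at most $\nu$. Let $\widetilde k_s(x,\cdot)$ be the density of the image of $\zeta q_s\,du$ under $\Phi_x$.

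Coordinate vector fields near $x$ lift through $\Phi_x$ to vector fields $Z_i$ with values in the layers of weight at most $\nu$. Differentiating the image of a density $f$ amounts to taking the image of $\operatorname{div}(fZ_i)$. Each derivative of $q_s$ in these directions costs at most $s^{-\nu}$ in $L^1$. Since $W^{d+1,1}\subset C^1$ in dimension $d$, we get $\|\widetilde k_s(x,\cdot)\|_{C^1}\leq Cs^{-\nu(d+1)}$. By Proposition~\ref{count}, there is thus an exponent $K$, \emph{independent of $N$}, such that $k_{s^2}(x,\cdot)$ and $\widetilde k_s(x,\cdot)$ have Lipschitz constants $O(s^{-K})$.

We integrate both functions against a probability density supported within distance $\eps$ of $x$, bounded by $C\eps^{-d}$ and with Lipschitz constant $C\eps^{-d-1}$. We have $\E[1-\zeta(D_s\Lambda_\bt)]=O(s^\infty)$, so \eqref{taylor} gives
$$|k_{s^2}(x,x)-\widetilde k_s(x,x)|\leq C\eps s^{-K}+C\eps^{-d-1}s^{N+1}.$$
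This is $O(s^a)$ if $\eps=s^{a+K}$ and $N\geq(a+K)(d+1)+a$.

In normal coordinates centered at $x$, we have
$$\Phi_x(u)=\int_0^1X_u(\exp(tX_u)x)\,dt=G(u)X_u(x),\qquad G(u)=\int_0^1d\exp(tX_u)(x)\,dt,$$
and $G(u)=I+O(|u|)$. We may assume that $\frac12\leq\det G\leq2$ on the support of $\zeta$. Then
$$\widetilde k_s(x,x)=\int\zeta q_s\,\delta(\Phi_x(u))\,du=\int\frac{\zeta(D_su)}{\det G(D_su)}\,q(u)\,\delta(A_s(x)u)\,du.$$
Finally, $\zeta(D_su)=1$ unless $|u|\geq c/s$. By \eqref{det} and the rapid decay of $q$, removing $\zeta$ from the numerator and bounding the denominator by $\frac12$ or $2$ costs $O(s^\infty)$. It remains to integrate in $x$.
\end{proof}

\subsection{Proof of Proposition~\ref{flat}}
Under \eqref{alpha}, we have $\alpha(A_s(x)u)=s^2u_0+O(s^3|u|)$. Since $u_0\geq1$ on the support of $q$, the points of this support that lie in $\Ker A_s(x)$ satisfy $|u|\geq c/s$. By \eqref{det} and the decay of $q$, we get $I(s)=O(s^\infty)$ for every $N$. Propositions~\ref{formula} and~\ref{count} give the first assertion.

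Suppose that $\chi(M)=0$. We choose a nowhere vanishing vector field $X_0$ and a one-form $\alpha$ with $\alpha(X_0)=1$. We take $m=1$, and $X_1$ a section of $\Ker\alpha$, so that \eqref{alpha} holds. In coordinates where $X_0=\partial_1$, the last $d-1$ components of $X_1$ form an arbitrary function $f$ with values in $\R^{d-1}$. H\"ormander's condition holds wherever the matrix $(\partial_1^kf)_{0\leq k\leq2d-2}$ has rank $d-1$. The jets for which this fails form a finite union of submanifolds of codimension at least $d+1$. By Thom's transversality theorem, a generic $X_1$ avoids them. \qed

\subsection{Proof of Theorem~\ref{main}}
The main step is to show that a single point of $\Ker A_s(x)$, for a single $x$, forces a mass of order $s^{-2}$ in its neighborhood. We begin with an estimate on the unit disc $\mathbb D\subset\R^2$.

\begin{lemma}\label{plane}
Let $k\geq1$ and $R,\eta>0$. There is $c>0$ with the following property. If $h\in C^\infty(\overline{\mathbb D};\R^k\setminus\{0\})$ and $w^0\in\R^k$ satisfy $\|h\|_{C^2}\leq R$, $|w^0|\leq R$ and $h(0)\cdot w^0=0$, then
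$$\int_{\mathbb D}\int_{|w-w^0|<\eta}\delta(h(z)\cdot w)\,dw\,dz\geq c.$$
\end{lemma}

\begin{proof}
Let $\omega=h/|h|$. Suppose first that $|\omega(z)\cdot w^0|\leq\eta/2$ whenever $|z|\leq1/2$. For these $z$, the inner integral is $|h(z)|^{-1}$ times the measure of a hyperplane section of the ball, at distance at most $\eta/2$ from its center. It is therefore bounded from below.

Otherwise, after changing the sign of $h$ if necessary, we have $\omega(z_1)\cdot w^0>\eta/2$ for some $|z_1|\leq1/2$. Let $w$ belong to the half-ball
$$\{w:\ |w-w^0|<\eta/2,\ \omega(0)\cdot w<0\}.$$
Then $f=h\cdot w$ is negative at $0$ and positive at $z_1$, so it has a zero $z_*$ with $|z_*|\leq1/2$. Since $h$ does not vanish, Sard's theorem shows that all the zeros of $f$ are regular for almost every $w$. Let $C_0=C_0(k,R,\eta)$ bound the gradient and the Hessian of $f$, and let $g=|\nabla f(z_*)|>0$. On the disc of center $z_*$ and radius $g/(2C_0)\leq1/2$, we have $|\nabla f-\nabla f(z_*)|\leq g/2$. The zero curve through $z_*$ is thus a graph that reaches the boundary of this disc. Hence
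$$\int_{\mathbb D}\delta(f(z))\,dz=\int_{\{f=0\}}\frac{d\ell}{|\nabla f|}\geq\frac g{2C_0}\cdot\frac2{3g}=\frac1{3C_0}.$$
We conclude by integrating over the half-ball and using the coarea formula.
\end{proof}

\begin{lemma}\label{key}
Under the assumptions of Theorem~\ref{main}, let $N\geq\nu$ and $R,\eta>0$. There are $c,s_0>0$ such that, whenever $0<s\leq s_0$, $x_0\in M$, $u^0\in\Ker A_s(x_0)$ and $|u^0|\leq R$,
$$\int_M\int_{|u-u^0|<\eta}\delta(A_s(x)u)\,du\,dx\geq cs^{-2}.$$
\end{lemma}

\begin{proof}
We write $A=A_s$, we let $Y_v(x)=A(x)v$, and we denote the inner integral by $g_\eta(x)$. We work in a chart from a fixed finite analytic atlas, containing a ball of fixed radius around $x_0$. We have $\|A\|_{C^2}\leq Cs$. After a translation and a rotation, $x_0=0$, and there is an orthonormal basis $(v_i)$ of $\g$ such that
$$A(0)v_i=\eps_ie_i\quad(i\leq d),\qquad A(0)v_i=0\quad(i>d),\qquad Cs\geq\eps_1\geq\dots\geq\eps_d>0,$$
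where $(e_i)$ is the canonical basis of $\R^d$. We shall estimate $g_{\eta/2}$ on a disc in the two directions $e_{d-1},e_d$, and then move this disc by flows in the other directions.

\smallskip
\noindent\emph{Step 1: the disc.} For a small constant $\kappa>0$, let
$$\varrho=\kappa\eps_{d-1}/s\leq C\kappa,\qquad\Sigma=\{\varrho(z_1e_{d-1}+z_2e_d):z\in\mathbb D\}.$$
We split $u=(u',u'')$, where $u'$ consists of the coordinates on $v_1,\dots,v_{d-1}$. At the point of $\Sigma$ with parameter $z$, we write
\begin{equation}\label{block}
A=\operatorname{diag}(\eps_1,\dots,\eps_{d-1},\eps_{d-1})\,\mathbf a(z),\qquad\mathbf a=\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix},
\end{equation}
where $a_{11}$ is a square matrix of size $d-1$. Then $a_{11}(0)=I$, $a_{12}(0)=0$, $a_{21}(0)=0$, $|a_{22}(0)|\leq1$, and
\begin{equation}\label{small}
\|\mathbf a-\mathbf a(0)\|_{C^2(\mathbb D)}\leq Cs\varrho/\eps_{d-1}=C\kappa.
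\end{equation}
For small $\kappa$, the row vector $h=a_{22}-a_{21}a_{11}^{-1}a_{12}$ is bounded in $C^2(\mathbb D)$. It does not vanish, because $A$ is surjective. The condition $A(0)u^0=0$ means that $(u^0)'=0$ and $h(0)\cdot(u^0)''=0$.

In the integral defining $g_{\eta/2}$, the first $d-1$ Dirac masses impose $u'=-a_{11}^{-1}a_{12}u''$. If $|u''-(u^0)''|<\eta/4$, this gives $|u'|\leq C\kappa(R+\eta)<\eta/4$ for small $\kappa$. Integrating out $u'$, we obtain on $\Sigma$
$$g_{\eta/2}\geq\frac c{\eps_1\cdots\eps_{d-2}\,\eps_{d-1}^2}\int_{|u''-(u^0)''|<\eta/4}\delta(h(z)\cdot u'')\,du''.$$
Lemma~\ref{plane} now yields
\begin{equation}\label{disc}
\int_\Sigma g_{\eta/2}(y)\,dy\geq\frac{c\varrho^2}{\eps_1\cdots\eps_{d-2}\,\eps_{d-1}^2}=\frac{c\kappa^2}{s^2\,\eps_1\cdots\eps_{d-2}}.
\end{equation}
This proves the lemma when $d=2$.

\smallskip
\noindent\emph{Step 2: the flows.} This step is in the spirit of \cite{NSW}. There are linear maps $\Gamma(x;v):\g\to\g$, smooth in $x$, such that
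$$[Y_v,Y_w](x)=A(x)\Gamma(x;v)w,\qquad\|\Gamma(x;v)\|\leq C|v|,$$
uniformly in $s$. It is enough to check this for homogeneous $v$ and $w$. If the sum $k$ of their weights is at most $N$, the bracket is $Y_{[v,w]}$. Otherwise it is $s^k[X_v,X_w]$, and $[X_v,X_w]$ is a combination with smooth coefficients of fields of weight at most $\nu<k$.

For $y\in\Sigma$, $|v|\leq1$ and $0\leq t\leq1$, let $y(t)=\exp(tY_v)y$. The differential $P(t)$ of $\exp(tY_v)$ at $y$ equals $I+O(s)$. The derivative of $P(t)^{-1}Y_w(y(t))$ is $P(t)^{-1}[Y_v,Y_w](y(t))$. Therefore
\begin{equation}\label{transport}
A(y(t))=P(t)A(y)H(t),
\end{equation}
where $H'(t)=H(t)\Gamma(y(t);v)$ and $H(0)=I$, so that $H(t)=I+O(|v|)$. Let $|v|\leq\beta$, with $\beta$ small in terms of $R$ and $\eta$. Then $H(1)$ maps the ball of center $u^0$ and radius $\eta$ onto a set containing the concentric ball of radius $\eta/2$. Changing variables in $u$, we get
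\begin{equation}\label{move}
g_\eta(\exp(Y_v)y)\geq c\,g_{\eta/2}(y).
\end{equation}

Consider the map
$$\Xi(\sigma,y)=\exp(Y_{v(\sigma)})y,\qquad v(\sigma)=\sum_{i=1}^{d-2}\sigma_iv_i,\quad|\sigma|\leq\beta,\quad y\in\Sigma.$$
Its derivatives along $\Sigma$ are $P(1)e_{d-1}$ and $P(1)e_d$. By Duhamel's formula and \eqref{transport},
$$\partial_{\sigma_i}\Xi=P(1)\int_0^1P(t)^{-1}Y_{v_i}(y(t))\,dt=P(1)A(y)\overline Hv_i,\qquad\overline H=\int_0^1H(t)\,dt.$$
The Jacobian of $\Xi$ is thus $\det P(1)$ times the upper left minor of size $d-2$ of $A(y)\overline H$. By \eqref{block} and \eqref{small}, this minor is $\eps_1\cdots\eps_{d-2}\det(I+O(\kappa+\beta))$. Hence, for $\kappa$, $\beta$ and $s$ small,
\begin{equation}\label{jac}
|\det d\Xi|\geq\tfrac12\,\eps_1\cdots\eps_{d-2}.
\end{equation}

In particular, the fibers of $\Xi$ are discrete. The map $\Xi$ is analytic jointly in $(\sigma,y)$ and in the parameters $s$, $x_0$, $(v_i)$ and the rotation. These parameters, and the radius $\varrho$, range over a compact set. By Property (S3) in Section~\ref{app}, the fibers have at most $n_0$ points, with $n_0$ independent of the parameters. The area formula, together with \eqref{move}, \eqref{jac} and \eqref{disc}, gives
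$$\int_Mg_\eta(x)\,dx\geq\frac1{n_0}\int_{|\sigma|\leq\beta}\int_\Sigma g_\eta(\Xi(\sigma,y))\,|\det d\Xi|\,dy\,d\sigma\geq cs^{-2}.\qedhere$$
\end{proof}

We can now prove the theorem. Since $d\geq2$, we have $m\geq1$, and $\dim\g>d$ for large $N$. The set
$$E=\{(u,s)\in\g\times(0,1]:\ |u|=1,\ A_s(x)u=0\text{ for some }x\in M\}$$
is bounded and subanalytic, because $M$ is compact. Its limit set
$$E_0=\{u:(u,0)\in\overline E\}$$
is compact, subanalytic and non-empty. Let $\mathcal C=[0,\infty)E_0$ be the cone that it generates. We distinguish two cases.

Suppose first that $q(u_*)>0$ for some $u_*\in\mathcal C$. Choose $\eta>0$ such that $q\geq q(u_*)/2$ on the ball of center $u_*$ and radius $2\eta$. Consider the set of those $s$ for which there is $(u,s)\in E$ with $\big||u_*|u-u_*\big|\leq\eta$. It is a bounded subanalytic subset of $(0,1]$ that accumulates at $0$, so it contains an interval $(0,s_1)$ by (S1). Lemma~\ref{key}, applied to $u^0=|u_*|u$, gives
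\begin{equation}\label{case1}
I(s)\geq cs^{-2}\quad\text{for all small }s.
\end{equation}

Suppose now that $q=0$ on $\mathcal C$. On $\overline E$, the function $\dist(u,E_0)$ vanishes wherever $s$ does. By the \L ojasiewicz inequality (S2), there is $\vartheta>0$ such that $\dist(u,E_0)\leq Cs^\vartheta$ on $E$. By homogeneity,
$$\dist(u,\mathcal C)\leq Cs^\vartheta|u|,\qquad u\in\Ker A_s(x),\quad x\in M.$$
According to Lemma~\ref{q}, the function $q$ vanishes to infinite order on $\mathcal C$ and has bounded derivatives. Taylor's formula gives $q(u)\leq C_k(s^\vartheta|u|)^k$ on $\Ker A_s(x)$, for every $k$. Taking the geometric mean with the bound $q(u)\leq C_k(1+|u|)^{-k-2\dim\g}$, we find
$$q(u)\leq C_k\,s^{\vartheta k/2}(1+|u|)^{-\dim\g},\qquad u\in\Ker A_s(x).$$
In view of \eqref{det}, it follows that
\begin{equation}\label{case2}
I(s)=O(s^\infty).
\end{equation}

For each $a>0$, we choose $N$ as in Proposition~\ref{formula}. If \eqref{case1} holds for one of these values of $N$, then $\Theta(\tau)\geq c/\tau$ for small $\tau$. Otherwise \eqref{case2} holds for all of them, and $\Theta(s^2)=O(s^a)$ for every $a$. In either case, Proposition~\ref{count} gives $\cN(r)\succcurlyeq r$. \qed

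\subsection{Proof of Proposition~\ref{example}}
Let $k=d-1\geq2$, and let $J\in SL_k(\Z)$ be the square of the companion matrix of $z^k-z-1$. This polynomial does not vanish at any root of unity. Indeed, such a root would satisfy $|z+1|=1$, so $z=e^{\pm2\pi i/3}$, and $z+1=-z^2$ is then not a power of $z$. Hence no eigenvalue of $J$ is a root of unity. Being the square of an invertible real matrix, $J$ has a real logarithm $B$.

Let $M$ be the quotient of $\R\times(\R/\Z)^k$ by $(\theta,y)\mapsto(\theta+1,Jy)$. The vector fields
$$X_0=\partial_\theta,\qquad X_j=\langle e^{\theta B}e_j,\nabla_y\rangle,\quad1\leq j\leq k,$$
descend to an analytic frame on $M$. We take $V=0$. The root vectors of $L$ are smooth by \eqref{sub}, so they lift to bounded functions. If $Lf=-\lambda f$, the Fourier coefficients of $f$ in $y$ satisfy
$$f_n'(\theta)=\big(2\pi^2|e^{\theta B^T}n|^2-\lambda\big)f_n(\theta),\qquad n\in\Z^k.$$
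For $n\neq0$, the lattice points $(J^T)^in$, $i\geq0$, are distinct. Thus $|e^{\theta B^T}n|\to\infty$ as $\theta\to+\infty$, and the only bounded solution is $f_n=0$. By induction on the length of a Jordan chain, every root vector is independent of $y$. On such functions $L$ acts as $\partial_\theta$ on $\R/\Z$, whose eigenvalues are simple and form the set $2\pi i\Z$. \qed

\section{Some applications}\label{appl}

\subsection{Applications to degenerate Fokker-Planck operators}
We return to $\R^n$, and replace the linear drift of the Ornstein-Uhlenbeck operator by a smooth map $b:\R^n\to\R^n$. Let
$$L=\frac12\Tr(Q\nabla_x^2)+\langle b(x),\nabla_x\rangle,\qquad Q=\sigma\sigma^T,$$
where $\sigma$ is a constant $n\times m$ matrix of rank $m$. We assume that $b$ and the columns of $\sigma$ satisfy H\"ormander's condition. We also make the following assumption on the realization of $L$.

\begin{itemize}
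\item[(H)] For some smooth $w>0$, the transition semigroup of $d\xi_t=b(\xi_t)dt+\sigma dW_t$, killed at explosion, is strongly continuous on $L^2(\R^n,w\,dx)$. Its generator is $L$ with its maximal domain, and the resolvent belongs to a Schatten class.
\end{itemize}

The Schatten property follows from any global estimate
$$\|\langle(x,D_x)\rangle^{\eps}f\|_{L^2}\leq C\big(\|w^{1/2}Lw^{-1/2}f\|_{L^2}+\|f\|_{L^2}\big),\qquad\eps>0.$$
Estimates of this type are proved in \cite{HPV} for Ornstein-Uhlenbeck operators, in \cite{HN} for kinetic Fokker-Planck operators with high degree potentials, and in \cite{EH} for chains of anharmonic oscillators.

\begin{theorem}\label{FP}
Under the above assumptions, the following holds.
\begin{itemize}
\item[$(i)$] If $b$ has no zero on the boundary of some bounded open set $O$, and has non-zero Brouwer degree on $O$, then $\cN(r)\succcurlyeq r^{n-m/2}$.
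\item[$(ii)$] If $b$ is globally Lipschitz, $|b(x)|\to\infty$ as $|x|\to\infty$, and $b$ has non-zero degree on large balls, then $\cN(r)\succcurlyeq r^n$.
\end{itemize}
\end{theorem}

The condition in $(i)$ holds when $b$ has a non-degenerate zero, or when $\langle b(x),x\rangle<0$ on some sphere. No bound on the derivatives of $b$ is needed there. The exponent in $(ii)$ is attained by Ornstein-Uhlenbeck operators, which thus have the smallest growth exponent in this class.

\begin{proof}
The proofs of Proposition~\ref{count} $(i)$, $(ii)$ and of Lemma~\ref{fix} use only the positivity of the semigroup, the Schatten property and the local estimates \eqref{sub}. They apply here, with a locally Lipschitz kernel $k_\tau$ relative to Lebesgue measure. The map $\Psi=\phi_{\tau\bt}$ is obtained from the pathwise equation
$$\phi_t(x)=x+\int_0^tb(\phi_{t'}(x))\,dt'+\sigma W_t.$$

For $(i)$, we fix a small $\eta>0$ and consider the event
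$$\Omega_0=\Big\{\sup_{t\leq3\tau}|W_t|\leq\eta,\ |W_{\tau\bt}|\leq\eta\tau\Big\}.$$
The second condition has probability at least $c\tau^{m/2}$, and the first fails with probability $O(\tau^\infty)$. So $\PP(\Omega_0)\geq c'\tau^{m/2}$ for small $\tau$. On $\Omega_0$, the trajectory issued from $x\in\overline O$ stays within distance $C(\eta+\tau)$ of $x$ up to time $3\tau$. Therefore, uniformly on $\overline O$,
$$\frac{\Psi(x)-x}{\tau\bt}=b(x)+O(\eta+\tau),\qquad d\Psi(x)=I+O(\tau).$$
For small $\eta$ and $\tau$, the map $\Psi-\mathrm{Id}$ has the same degree as $b$ on $O$, and so $\Psi$ has a fixed point in $O$. Lemma~\ref{fix} gives $\Theta(\tau)\geq c\tau^{m/2-n}$.

For $(ii)$, Gronwall's lemma gives, for every Brownian path and every $x\in\R^n$,
$$|\Psi(x)-x-\tau\bt\,b(x)|\leq C\tau^2|b(x)|+C\sup_{t\leq3\tau}|W_t|,\qquad d\Psi(x)=I+O(\tau).$$
If $\tau$ is small, the right-hand side of the first inequality is less than $\tau|b(x)|$ on all large spheres. Thus $\Psi$ has a fixed point almost surely, and Lemma~\ref{fix} gives $\Theta(\tau)\geq c\tau^{-n}$. In both cases, we conclude by Proposition~\ref{count}.
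\end{proof}

As an example, consider the kinetic operator
$$L=\Delta_v-\langle v,\nabla_v\rangle+\langle v,\nabla_x\rangle-\langle\nabla U(x),\nabla_v\rangle,\qquad(x,v)\in\R^{2k}.$$
Its drift is the composition of $(x,v)\mapsto(\nabla U(x),v)$ with an invertible linear map. Suppose that (H) holds, and that $\langle x,\nabla U(x)\rangle>0$ on some sphere. Then Theorem~\ref{FP} gives $\cN(r)\succcurlyeq r^{3k/2}$. This covers superquadratic potentials, which lie outside the class treated in \cite{ABL}.

\subsection{Applications to kinetic Brownian motion}
Let $M$ be the unit tangent bundle of a closed connected smooth Riemannian manifold $\mathcal M$ of dimension at least two. Let $X_0$ be the geodesic vector field and $\Delta_{\mathbb S}$ the Laplacian of the fibers. The operator $X_0+\eps\Delta_{\mathbb S}$ generates kinetic Brownian motion. In negative curvature, Drouot \cite{Dr} showed that its eigenvalues converge to the Pollicott-Ruelle resonances as $\eps\to0$.

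\begin{corollary}
For every smooth metric on $\mathcal M$ and every $\eps>0$, the operator $X_0+\eps\Delta_{\mathbb S}$ has infinitely many eigenvalues, and $\cN(r)\succcurlyeq r$.
\end{corollary}

\begin{proof}
We embed $\mathcal M$ isometrically in $\R^m$. The gradients along the fibers of the coordinates of the velocity are vertical vector fields, whose squares add up to $\Delta_{\mathbb S}$. They span the vertical bundle. Together with $X_0$ and their brackets with $X_0$, they span $TM$. The contact form takes the value $1$ on $X_0$ and vanishes on the vertical bundle, which is integrable. Hence \eqref{alpha} holds, and Proposition~\ref{flat} applies.
\end{proof}

\section{Appendix}\label{app}

A subset of a real analytic manifold is subanalytic if it is locally the projection of a relatively compact semianalytic set. A map is subanalytic if its graph is. The class of subanalytic sets is stable under finite unions and intersections, complements, closures and proper projections. The distance to a subanalytic subset of a Euclidean space is a subanalytic function. We have used the following properties, for which we refer to Bierstone and Milman \cite{BM} (Sections~3 and~6).

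\begin{itemize}
\item[(S1)] A bounded subanalytic subset of $\R$ is a finite union of points and intervals.
\item[(S2)] Let $f$ and $g$ be continuous subanalytic functions on a compact subanalytic set, with $f^{-1}(0)\subset g^{-1}(0)$. Then $|g|\leq C|f|^\vartheta$ for some $C,\vartheta>0$.
\item[(S3)] Let $f$ be an analytic map defined near a compact subanalytic set $K$. Then the number of connected components of $K\cap f^{-1}(y)$ is bounded independently of $y$.
\end{itemize}

In Lemma~\ref{key}, Property (S3) is applied to the map that sends the parameters and the point $(\sigma,y)$ to the parameters and $\Xi(\sigma,y)$.

\end{document}
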